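\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title[Nash embeddings in Carnot groups]
{Nash embeddings of sub-Riemannian manifolds in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sub-Riemannian analogue of the isometric embedding problem:
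which sub-Riemannian manifolds embed in a Carnot group by a map that
preserves lengths and is locally bi-Lipschitz? We show that a smooth
embedding of this kind exists if and only if the manifold is equiregular,
in which case the target depends only on the dimension and the step.
We also show that the answer can be negative when no smoothness is
required. The Martinet space has no such embedding in any Carnot group,
and a generic plane field on a closed three-manifold has one if and only
if it is a contact structure. The existence proof uses osculating flags
and a cut-off procedure for horizontal maps. The obstruction comes from
the rate at which parallel lines diverge in a Carnot group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This paper is about realizing a sub-Riemannian manifold inside a Carnot
group, in the way that a Riemannian manifold is realized inside a
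Euclidean space.

\subsection{From Euclidean spaces to Carnot groups}
\label{subsec:problem}

A \emph{sub-Riemannian manifold} $(M,D,g)$ is a connected smooth manifold
$M$, a bracket-generating subbundle $D\subset TM$, and a smooth inner
product $g$ on $D$. We write $d$ for the Carnot--Carath\'eodory distance.
Let $D^j_x\subset T_xM$ be spanned by the values at $x$ of the brackets of
length at most $j$ of sections of $D$, and put $D^0_x=0$. The manifold is
\emph{equiregular} if each $\dim D^j_x$ is independent of $x$. Its
\emph{step} is then the least $s$ with $D^s=TM$.

By the theorem of Nash \cite{Nash}, every Riemannian manifold has a smooth
isometric embedding in a Euclidean space. Such an embedding preserves the
lengths of curves, and it is locally bi-Lipschitz. We take these two
properties as a definition.

\begin{definition}
\label{def:nash}
A \emph{Nash embedding} of one length space in another is a topological
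embedding which preserves the length of every curve and is locally
bi-Lipschitz.
\end{definition}

Le Donne \cite{LeDonne} proved that every sub-Riemannian manifold has a
length-preserving topological embedding in a Euclidean space. See also
Datta \cite{Datta} for $C^1$ maps which are isometric along $D$. These
maps do not see the small-scale geometry of $M$. Indeed, as Semmes
\cite{Semmes} deduced from the differentiation theorem of Pansu
\cite{Pansu}, no open subset of the Heisenberg group is bi-Lipschitz to a
subset of a Euclidean space. The natural targets are instead the Carnot
groups, which are the tangent cones of equiregular manifolds. One is thus
led to the following problem.

\begin{center}
\emph{Which sub-Riemannian manifolds admit a Nash embedding in a Carnot group?}
\end{center}

For contact manifolds, D'Ambra \cite{DAmbra} constructed $C^1$ embeddings
in larger contact manifolds which respect the contact structures and their
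metrics. In general there is no local normal form to start from. The
tangent cone may change from point to point. Even when it does not, the
manifold need not be locally bi-Lipschitz to it, as shown by Le Donne,
Ottazzi, and Warhurst \cite{LOW}. In the case of a constant tangent cone,
Le Donne and Young \cite{LY} cover almost all of $M$ by bi-Lipschitz images
of measurable subsets of the cone. To our knowledge, the problem above has
not been answered before, even for smooth maps on equiregular manifolds.

\subsection{Smooth embeddings}
\label{subsec:smooth intro}

Our first result solves the problem for smooth maps. It combines
Proposition~\ref{prop:bilip} and Theorem~\ref{thm:embedding}.

\begin{theorem}
\label{thm:intro smooth}
For a sub-Riemannian manifold $M$, the following are equivalent.
\begin{enumerate}
\item \label{i1} $M$ is equiregular.
\item \label{i2} $M$ admits a smooth Nash embedding in a Carnot group.
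\item \label{i3} $M$ admits a smooth, locally bi-Lipschitz map to a Carnot
group.
\end{enumerate}
If $M$ is equiregular of dimension $n$ and step $s$, the target in
\eqref{i2} may be taken to be a Carnot group of step $s$ which depends only
on $n$ and $s$.
\end{theorem}

No compactness is assumed. When $M$ is compact, the embedding is globally
bi-Lipschitz. The step of the target cannot be lowered.

\subsection{An obstruction without smoothness}
\label{subsec:obstruction intro}

In view of \cite{LeDonne}, one might expect the equiregularity hypothesis
to disappear once non-smooth maps are allowed. It does not. For a plane
field $D$ on a three-manifold, let
\[
\Sigma=\{x\in M \mid D^2_x=D_x\}
\]
be the set where $D$ fails to be a contact structure. The next result
combines Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:targets}.

\begin{theorem}
\label{thm:intro obstruction}
Let $M$ be a three-dimensional sub-Riemannian manifold of rank two.
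Suppose some unit-speed horizontal curve lies in $\Sigma$ for a set of
times of positive measure. Then $M$ admits no Nash embedding, smooth or
not, in any Carnot group, nor in any equiregular sub-Riemannian manifold.
\end{theorem}

The theorem applies to the Martinet distribution $dz=y^2\,dx$ on $\R^3$,
with any metric. Together, the two theorems settle the problem for generic
plane fields.

\begin{corollary}
\label{cor:intro generic}
Let $M$ be a three-dimensional sub-Riemannian manifold of rank two for which
$\Sigma$ is a smooth surface, possibly empty. Then $M$ admits a Nash
embedding in a Carnot group if and only if $D$ is a contact structure.
\end{corollary}

By Martinet \cite{Martinet}, the hypothesis on $\Sigma$ holds for an open
and dense set of plane fields on a closed three-manifold. We do not
classify all the non-equiregular manifolds which have non-smooth Nash
embeddings; see Remark~\ref{rem:open}.

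\subsection{Methods}
\label{subsec:methods}

In \S\ref{sect:symbols} we show that a smooth horizontal map is locally
bi-Lipschitz exactly when it is injective on the associated graded of the
filtration $\{D^j\}$. In \S\ref{sect:flags} we construct such maps. The
local construction sends a point to its osculating flag, and is horizontal
for the same reason that a period map satisfies Griffiths transversality
\cite{Griffiths}. Osculating maps from filtered manifolds to flag varieties
are studied, for other purposes, by Doubrov, Machida, and Morimoto
\cite{DMM}. To pass from local to global, we cut off horizontal maps inside
a larger group of the same step. That group is a variant of the jet groups
of \cite{Warhurst, NGW}. The theorem of Nash then corrects the metric.

In \S\ref{sect:lines} and \S\ref{sect:three} we prove
Theorem~\ref{thm:intro obstruction}. Suitable limits of a Nash embedding
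send two nearby curves of the Martinet space to parallel lines. The two
curves separate first like $t^{1/2}$ and later like $t^{1/3}$. In a Carnot
group, the divergence of parallel lines cannot slow down in this way.

\section{Horizontal maps and their symbols}
\label{sect:symbols}

In this section we translate the bi-Lipschitz condition for smooth maps
into linear algebra.

\subsection{Graded groups}
\label{subsec:graded}

A \emph{graded group of depth at most $s$} is a simply connected Lie group
whose Lie algebra is decomposed as $\fg=\fg_1\oplus\cdots\oplus\fg_s$, with
$[\fg_i,\fg_j]\subset\fg_{i+j}$ and $\fg_j=0$ for $j>s$. For any graded Lie
algebra we write $\fg_{\le j}=\bigoplus_{i\le j}\fg_i$, and we denote by
$\xi_j$ the component of $\xi\in\fg$ in $\fg_j$. The dilation $\delta_r$ is
the automorphism acting by $r^j$ on $\fg_j$.

A \emph{Carnot group} $\G$ is a graded group whose Lie algebra is generated
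by $\fg_1$, together with an inner product on $\fg_1$. It is a
sub-Riemannian manifold, with left-invariant distance $d_\G$. Dilations
scale this distance, and
\begin{equation}
\label{eq:norm}
C^{-1}\max_j|\xi_j|^{1/j}\le d_\G(e,\exp\xi)\le C\max_j|\xi_j|^{1/j}
\end{equation}
for all $\xi\in\fg$, with $C$ depending only on $\G$ and the chosen norms.
Let $\pi\colon\G\to\fg_1$ be the homomorphism $\exp\xi\mapsto\xi_1$. It is
$1$-Lipschitz. A Lipschitz curve $\Gamma$ in $\G$ satisfies
$\Gamma^{-1}\Gamma'=(\pi\Gamma)'$ almost everywhere, and its length is
$\int|(\pi\Gamma)'|$. We refer to \cite{ABB, Jean} for the basic facts of
sub-Riemannian geometry.

\subsection{Strict maps}
\label{subsec:strict}

Let $F$ be a smooth map from an open subset of $M$ to a graded group, and
let $\omega=F^{-1}dF$ be the pull-back of the Maurer--Cartan form. We call
$F$ \emph{horizontal} if $\omega(D)\subset\fg_1$. In that case the identity
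\[
\omega([X,Y])=X\omega(Y)-Y\omega(X)+[\omega(X),\omega(Y)]
\]
shows by induction that $\omega(D^j_x)\subset\fg_{\le j}$ for all $j$.
Hence, the components $\omega_j$ define a graded linear map, the
\emph{symbol} of $F$ at $x$,
\[
\sigma_x\colon\bigoplus\nolimits_{j\ge1}D^j_x/D^{j-1}_x\longrightarrow\fg .
\]

\begin{definition}
\label{def:strict}
A horizontal map is \emph{strict at $x$} if $\sigma_x$ is injective.
Equivalently,
\begin{equation}
\label{eq:strict}
D^j_x=\{v\in T_xM\mid\omega(v)\in\fg_{\le j}\}\quad\text{for all $j\ge0$}.
\end{equation}
The map is \emph{strict} if it is strict at every point.
\end{definition}

A horizontal map to a product of graded groups is strict at $x$ as soon as
one of its components is.

\begin{lemma}
\label{lem:equiregular}
If $M$ admits a strict horizontal map to a graded group, then $M$ is
equiregular.
\end{lemma}

\begin{proof}
The function $\dim D^j_x$ is lower semicontinuous, since $D^j_x$ is spanned
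by values of smooth vector fields. By \eqref{eq:strict} it is also the
dimension of the kernel of a bundle map, and so it is upper semicontinuous.
Thus, it is constant.
\end{proof}

\subsection{The bi-Lipschitz condition}
\label{subsec:bilip}

Fix $p\in M$ and a frame of $D$ near $p$. Choose brackets $Y_1,\dots,Y_n$
of this frame, of lengths $w_1,\dots,w_n$, such that the vectors $Y_i(p)$
with $w_i\le j$ form a basis of $D^j_p$ for every $j$. We call this an
\emph{adapted frame} at $p$. If $M$ is equiregular, it is also adapted at
all nearby points. For $t\in\R^n$, set
\[
E_x(t)=\exp\Big(\sum t_iY_i\Big)(x),\qquad \|t\|=\max_i|t_i|^{1/w_i}.
\]
We will use the ball--box theorem in the following form.

\begin{theorem}[\cite{NSW, Bellaiche}; see also {\cite[Ch.~2]{Jean}}]
\label{thm:ballbox}
There is a constant $C$ such that
$C^{-1}\|t\|\le d(p,E_p(t))\le C\|t\|$ for all small $t$. If $M$ is
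equiregular, the same holds for $d(x,E_x(t))$, uniformly for $x$ near $p$.
\end{theorem}

\begin{prop}
\label{prop:bilip}
A smooth map $F$ from $M$ to a Carnot group $\G$ is locally bi-Lipschitz if
and only if it is horizontal and strict. If such a map exists, then $M$ is
equiregular.
\end{prop}

\begin{proof}
A smooth map is locally Lipschitz if and only if it is horizontal, so we
may assume that $F$ is horizontal. Fix $p$ and an adapted frame at $p$. For
$x$ near $p$ and $\tau\in\R^n$, put
\[
S_x(\tau)=\sum\nolimits_i\tau_i\,\omega_{w_i}(Y_i(x))\in\fg .
\]
If the frame is adapted at $x$, then $S_x$ is the symbol $\sigma_x$,
written in the basis given by the frame.

Let $\|\tau\|=1$, let $r>0$ be small, and put $t_i=r^{w_i}\tau_i$. Consider
the curve
\[
\Gamma(a)=\delta_{1/r}\big(F(x)^{-1}F(E_x(at))\big),\qquad 0\le a\le1 .
\]
We have $\omega(Y_i)\in\fg_{\le w_i}$ at every point, and $E_x(at)$ stays
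within Riemannian distance $O(r)$ of $x$. Therefore,
\[
\Gamma^{-1}\Gamma'(a)=\sum_i\tau_i\sum_{j\le w_i}r^{w_i-j}\,
\omega_j\big(Y_i(E_x(at))\big)=S_x(\tau)+O(r).
\]
It follows that
\begin{equation}
\label{eq:limit}
r^{-1}d_\G\big(F(x),F(E_x(t))\big)=d_\G(e,\Gamma(1))
\longrightarrow d_\G\big(e,\exp S_x(\tau)\big)
\end{equation}
as $r\to0$, uniformly in $\tau$ and in $x$ near $p$.

Suppose $F$ is locally bi-Lipschitz. Taking $x=p$ in \eqref{eq:limit} and
using the lower bound in Theorem~\ref{thm:ballbox}, we find that
$S_p(\tau)\ne0$ whenever $\|\tau\|=1$. Since $S_p$ is graded, it is
injective. Hence, $F$ is strict, and $M$ is equiregular by
Lemma~\ref{lem:equiregular}.

Conversely, suppose $F$ is strict. Then $M$ is equiregular, and the limit in
\eqref{eq:limit} is bounded away from $0$ for $\|\tau\|=1$ and $x$ near $p$.
Any two distinct points close to $p$ have the form $x$ and $E_x(t)$, with
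$t\ne0$ small. The uniform upper bound in Theorem~\ref{thm:ballbox} now
gives $d_\G(F(x),F(x'))\ge c\,d(x,x')$ near $p$, for some $c>0$.
\end{proof}

\section{Osculating flags and smooth embeddings}
\label{sect:flags}

Throughout this section, $M$ is equiregular, of dimension $n$ and step $s$.
We build strict horizontal maps locally, cut them off, and assemble them
into a Nash embedding.

\subsection{The local construction}
\label{subsec:local}

Let $Y_1,\dots,Y_n$ be an adapted frame near $p$. For a multi-index
$\alpha$, write $Y^\alpha=Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}$ and
$w(\alpha)=\sum\alpha_iw_i$. Let $A$ be the finite set of multi-indices
with $w(\alpha)\le s$, including $\alpha=0$.

Grade the Lie algebra $\gl$ of real $A\times A$ matrices by giving the
entry in row $\gamma$ and column $\beta$ the degree $w(\gamma)-w(\beta)$.
Let $N$ be the group of block unitriangular matrices with Lie algebra
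$\fn=\gl_{>0}$. This is a graded group of depth at most $s$, and it depends
only on the numbers $\dim D^j$.

\begin{prop}
\label{prop:local}
Every point $p\in M$ has a neighborhood $U$ which admits a strict
horizontal map $\phi\colon U\to N$.
\end{prop}

\begin{proof}
By equiregularity, $[Y_i,Y_j]$ is a combination, with smooth coefficients,
of the fields $Y_k$ with $w_k\le w_i+w_j$. We may thus reorder any product
of the $Y_i$ without increasing the total weight; this follows by induction
on the number of factors and the number of inversions. In particular,
\begin{equation}
\label{eq:pbw}
Y_iY^\beta=\sum_{w(\gamma)\le w(\beta)+w_i}c^{\,i}_{\gamma\beta}\,Y^\gamma
\end{equation}
for some smooth functions $c^{\,i}_{\gamma\beta}$.

The functionals $f\mapsto Y^\beta f(p)$ are linearly independent, because
the principal symbols of the operators $Y^\beta$ at $p$ are the distinct
monomials in a basis of $T_pM$. Choose smooth functions $f_\alpha$, for
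$\alpha\in A$, such that the matrix
\[
B(x)=\big(Y^\beta f_\alpha(x)\big)_{\alpha,\beta\in A},
\]
with rows indexed by $\alpha$, is the identity at $p$. Then $B$ is
invertible near $p$.

We claim that $B^{-1}(Y_iB)\in\gl_{\le w_i}$. If $w(\beta)+w_i\le s$, then
\eqref{eq:pbw} shows that column $\beta$ of this matrix is
$(c^{\,i}_{\gamma\beta})_\gamma$, which is supported in the rows with
$w(\gamma)\le w(\beta)+w_i$. If $w(\beta)+w_i>s$, then every row satisfies
this inequality. The claim follows.

Moreover, $Y_iY^0=Y_i$. Hence, column $0$ of $B^{-1}(Y_iB)$ is the basis
vector indexed by the $i$-th unit multi-index, and its nonzero entry has
degree $w_i$. Consequently, for all $j\ge0$ and all tangent vectors $v$,
\begin{equation}
\label{eq:griffiths}
B^{-1}dB(v)\in\gl_{\le j}\iff v\in D^j .
\end{equation}

Since $\gl=\fn\oplus\gl_{\le0}$ and $B(p)$ is the identity, near $p$ we may
factor $B=\phi Q$ smoothly, with $\phi$ in $N$ and $Q$ in the block
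triangular group whose Lie algebra is $\gl_{\le0}$. Then
\[
\phi^{-1}d\phi=Q\,(B^{-1}dB)\,Q^{-1}-dQ\,Q^{-1}.
\]
Conjugation by $Q$ maps each $\gl_{\le j}$ onto itself, and $dQ\,Q^{-1}$
takes values in $\gl_{\le0}$. Thus, \eqref{eq:griffiths} also holds with
$\phi$ in place of $B$. This says that $\phi$ is horizontal and strict.
\end{proof}

\subsection{Cutting off horizontal maps}
\label{subsec:cutoff}

Dilating a horizontal map by a bump function destroys horizontality. We get
around this by enlarging the group.

Let $N$ be a graded group of depth at most $s$, with Lie algebra $\fn$. Let
$\R[t]_{\le j}$ denote the polynomials of degree at most $j$, and form the
Lie algebra
\[
\fk=\Big(\bigoplus\nolimits_{j=1}^s\fn_j\otimes\R[t]_{\le j}\Big)\rtimes\R T,
\]
with brackets $[\xi\otimes a,\eta\otimes b]=[\xi,\eta]\otimes ab$ and
$[T,\xi\otimes a]=-\xi\otimes a'$. It is nilpotent, since it has a positive
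grading in which $T$ has degree $1$ and $\fn_j\otimes t^l$ has degree
$2j-l$. Let $K$ be the corresponding simply connected group.

We use a different grading on $\fk$: the element $T$ has degree $1$, and
$\fn_j\otimes t^l$ has degree $j-l$. Then
$\fk=\fk_0\oplus\fk_1\oplus\cdots\oplus\fk_s$. The map
$\xi\mapsto\sum_j\xi_j\otimes t^j$ is an isomorphism $\fn\to\fk_0$, and
integrates to a homomorphism $\iota\colon N\to K$. The normal subgroup
$\widetilde N=\exp(\fk_{>0})$ is a graded group of depth at most $s$.

\begin{lemma}
\label{lem:cutoff}
Let $\phi\colon U\to N$ be a strict horizontal map, and let
$u\colon U\to\R$ be smooth. Put $P=\iota\circ\phi$. Then
\[
\widetilde\phi=P\,\exp(uT)\,P^{-1}\colon U\longrightarrow\widetilde N
\]
is horizontal. It equals $e$ where $u=0$, and it is strict where $u\ne0$.
\end{lemma}

\begin{proof}
The map takes values in $\widetilde N$ because this subgroup is normal, and
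it clearly equals $e$ where $u=0$. Write $\omega=\phi^{-1}d\phi$, so that
$P^{-1}dP=\sum_i\omega_i\otimes t^i$. The automorphism $\Ad_{\exp(-uT)}$
replaces $t$ by $t+u$. Hence,
\begin{align*}
\widetilde\phi^{-1}d\widetilde\phi
&=\Ad_P\big(\Ad_{\exp(-uT)}(P^{-1}dP)+du\cdot T-P^{-1}dP\big)\\
&=\Ad_P\Big(du\cdot T+\sum\nolimits_i\omega_i\otimes\big((t+u)^i-t^i\big)\Big).
\end{align*}
The automorphism $\Ad_P$ preserves each $\fk_j$. For $v\in D^j$ we have
$\omega_i(v)=0$ when $i>j$. So the last expression in parentheses,
evaluated on $v$, has degrees between $1$ and $j$. Taking $j=1$ shows that
$\widetilde\phi$ is horizontal. The component of degree $j$ is
$u^j\omega_j(v)\otimes1$, with the additional term $du(v)T$ if $j=1$. When
$u\ne0$ and $v\notin D^{j-1}$, this component is nonzero, by strictness of
$\phi$.
\end{proof}

\begin{example}
If $N=\R$, then $\widetilde N=\R^2$ and $\widetilde\phi=(u\phi,u)$. This is
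the usual way of cutting off a chart.
\end{example}

\subsection{The embedding theorem}
\label{subsec:embedding}

We can now prove the existence part of Theorem~\ref{thm:intro smooth}.

\begin{theorem}
\label{thm:embedding}
Given $n$ and $s$, there is a Carnot group $\G$ of step at most $s$ in which
every equiregular sub-Riemannian manifold of dimension $n$ and step $s$ has
a smooth Nash embedding.
\end{theorem}

\begin{proof}
There are only finitely many possible sequences $(\dim D^j)_j$. Taking a
product of groups, we may assume that this sequence is fixed. Let $N$ be as
in \S\ref{subsec:local}, and fix an inner product on the degree $1$ part
of the Lie algebra of $\widetilde N$.

Choose a locally finite cover of $M$ by relatively compact open sets
$U_\lambda$, each carrying a strict horizontal map
$\phi_\lambda\colon U_\lambda\to N$. We may arrange that the cover is a
union of $n+1$ families, each consisting of pairwise disjoint sets. For
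instance, take the open stars of the vertices in the barycentric
subdivision of a sufficiently fine triangulation. Let $\{u_\lambda\}$ be a
subordinate partition of unity, and let $\widetilde\phi_\lambda$ be the map
given by Lemma~\ref{lem:cutoff}. It equals $e$ outside a compact subset of
$U_\lambda$. Composing it with a small dilation, we may assume that
\[
\big|\widetilde\phi_\lambda^{-1}d\widetilde\phi_\lambda(v)\big|^2
\le\frac{g(v,v)}{2(n+1)}\qquad\text{for all $v\in D$}.
\]

For each of the $n+1$ families, define a smooth horizontal map
$M\to\widetilde N$ which equals $\widetilde\phi_\lambda$ on each member
$U_\lambda$ of the family, and equals $e$ elsewhere. Together, these give a
horizontal map $\Phi\colon M\to\widetilde N^{\,n+1}$. It is strict, since at
every point some $u_\lambda$ is nonzero.

The quadratic form $g(v,v)-|\Phi^{-1}d\Phi(v)|^2$ on $D$ is smooth and
positive definite. Extend it to a Riemannian metric on $M$. By \cite{Nash},
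this metric is induced by a smooth embedding $h\colon M\to\R^\nu$, where
$\nu$ depends only on $n$. Give $\R^\nu$ degree $1$, and set
\[
F=(\Phi,h)\colon M\longrightarrow\widetilde N^{\,n+1}\times\R^\nu .
\]
This is a smooth embedding. It is horizontal and strict, and
$|F^{-1}dF(v)|^2=g(v,v)$ for all $v\in D$.

Let $\G$ be the closed connected subgroup of the target whose Lie algebra is
generated by the degree $1$ part. It is a Carnot group of step at most $s$,
and its Lie algebra is a graded subalgebra. After a left translation, $F$
sends some point of $M$ to $e$. Any two points of $M$ are joined by a
horizontal curve, and so $F(M)\subset\G$. As a map to $\G$, the map $F$ is
still horizontal and strict. By Proposition~\ref{prop:bilip}, it is locally
bi-Lipschitz.

Finally, $F$ preserves the lengths of horizontal curves, hence of all
rectifiable curves. Being locally bi-Lipschitz, it also takes curves of
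infinite length to curves of infinite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro smooth}]
The implication \eqref{i1}$\Rightarrow$\eqref{i2} is
Theorem~\ref{thm:embedding}, the implication
\eqref{i2}$\Rightarrow$\eqref{i3} is trivial, and
\eqref{i3}$\Rightarrow$\eqref{i1} is part of Proposition~\ref{prop:bilip}.
A strict map injects $D^s_x/D^{s-1}_x\ne0$ into $\fg_s$. Hence, the target
has step at least $s$.
\end{proof}

\section{Parallel lines and the Martinet models}
\label{sect:lines}

We now drop the smoothness assumption. In this section we establish the
obstruction for a family of model spaces.

\subsection{Parallel lines in Carnot groups}
\label{subsec:parallel}

The next lemma says that the growth rate at infinity of the distance
between two parallel lines controls that distance at all scales.

\begin{lemma}
\label{lem:parallel}
For each Carnot group $\G$ there is a constant $C$ with the following
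property. Let $v\in\fg_1$ be a unit vector, let $g_1,g_2\in\G$, and set
\[
\rho(t)=d_\G\big(g_1\exp(tv),\,g_2\exp(tv)\big).
\]
If $\rho(t)=O(t^\kappa)$ as $t\to+\infty$, for some $0<\kappa<1$, then
\[
\rho(t)\le C\rho(0)^{1-\kappa}t^\kappa\qquad\text{for all $t\ge\rho(0)$}.
\]
\end{lemma}

\begin{proof}
We may assume $\rho(0)>0$. Write $g_1^{-1}g_2=\exp\xi$. Then
$\rho(t)=d_\G(e,\exp(e^{-t\ad v}\xi))$. The component of $e^{-t\ad v}\xi$ in
$\fg_j$ is the polynomial
\[
P_j(t)=\sum_{l=0}^{j-1}\frac{(-t)^l}{l!}(\ad v)^l\xi_{j-l}.
\]
By \eqref{eq:norm} and the hypothesis, $|P_j(t)|=O(t^{\kappa j})$, so $P_j$
has degree at most $\kappa j$. Again by \eqref{eq:norm}, we have
$|\xi_i|\le C_1\rho(0)^i$ for all $i$. Thus, for $t\ge\rho(0)$,
\[
|P_j(t)|\le C_2\sum_{l\le\kappa j}t^l\rho(0)^{j-l}
\le C_3\,\rho(0)^j\big(t/\rho(0)\big)^{\kappa j},
\]
where the constants depend only on $\G$. The conclusion follows from
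\eqref{eq:norm}.
\end{proof}

\subsection{The model spaces}
\label{subsec:models}

For an integer $m\ge2$, let $\MM_m$ be $\R^3$ with the sub-Riemannian
structure having orthonormal frame
\[
X=\partial_x+y^m\partial_z,\qquad Y=\partial_y .
\]
Thus, $\MM_2$ is the flat Martinet space. Translations in $x$ and $z$ are
isometries, and the function $x$ is $1$-Lipschitz. The integral curve of
$X$ through $(0,y,0)$ is
\[
q_y(t)=(t,\,y,\,ty^m),
\]
and it has unit speed.

\begin{lemma}
\label{lem:distances}
The following estimates hold in $\MM_m$.
\begin{enumerate}
\item \label{d1}
$d\big((x,y,z),(x,y',z')\big)\le|y-y'|+4|z-z'|^{1/(m+1)}$.
\item \label{d2}
$d\big(q_1(1),q_{1+\varepsilon}(1)\big)\ge2^{-m}\varepsilon^{1/2}$ for
$0<\varepsilon\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{d1} Flowing along $Y$, we reduce to the case $y=y'$. Follow $Y$, $X$,
$-Y$, and $-X$ for times $a$, $b$, $a$, and $b$. This returns to the initial
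values of $x$ and $y$, and changes $z$ by $b((y+a)^m-y^m)$. Choose $a$ with
$ay\ge0$ and $|a|=|z-z'|^{1/(m+1)}$. Then $|(y+a)^m-y^m|\ge|a|^m$, so some
$b$ with $|b|\le|a|$ produces the change $z'-z$.

\eqref{d2} Consider a horizontal curve of length $L\le1$ from $q_1(1)$ to
$q_{1+\varepsilon}(1)$. Along it, $\int dx=0$ and $|y-1|\le L$. Hence,
\[
m\varepsilon\le(1+\varepsilon)^m-1=\int y^m\,dx=\int(y^m-1)\,dx
\le m2^{m-1}L^2 .
\]
This gives the bound, which is trivial for curves of length greater
than $1$.
\end{proof}

\subsection{The obstruction for the models}
\label{subsec:model obstruction}

We are ready for the main step in the proof of
Theorem~\ref{thm:intro obstruction}.

\begin{prop}
\label{prop:model}
Let $\G$ be a Carnot group, let $v\in\fg_1$ be a unit vector, and let $c>0$
and $m\ge2$. There is no map $F\colon\MM_m\to\G$ such that
\begin{equation}
\label{eq:bilip}
c\,d(q,q')\le d_\G(F(q),F(q'))\le d(q,q')\quad\text{for all $q,q'$},
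\end{equation}
and $\pi F(t,0,0)=tv$ for all $t\in\R$.
\end{prop}

\begin{proof}
Suppose $F$ exists, and fix $0<\varepsilon\le1$. We first replace $F$ by a
limit of translates which sends the curves $q_1$ and $q_{1+\varepsilon}$ to
parallel lines.

Consider the function $f=\langle\pi F,v\rangle-x$ on $\MM_m$. It is
$2$-Lipschitz and vanishes on the $x$-axis. By
Lemma~\ref{lem:distances}\eqref{d1},
\begin{equation}
\label{eq:sublinear}
|f(x,y,z)|\le2|y|+8|z|^{1/(m+1)}.
\end{equation}
Along an integral curve of $X$, the coordinate $x$ increases at unit rate,
while $\langle\pi F,v\rangle$ increases at rate at most $1$. Thus, $f$ is
non-increasing along these curves. For an integer $k\ge1$, the functions
\[
\Delta_y(x,z)=f(x,y,z)-f(x+k,\,y,\,z+ky^m)
\]
are therefore non-negative.

Fix $k$ and $y$. The integral of $\Delta_y$ over $[0,R]^2$ is the difference
of the integrals of $f(\cdot,y,\cdot)$ over this square and over a fixed
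translate of it. The symmetric difference of the two squares has area
$O(R)$, and $|f|=O(R^{1/(m+1)})$ there, by \eqref{eq:sublinear}. Hence, the
mean of $\Delta_y$ over $[0,R]^2$ tends to $0$ as $R\to\infty$. Applying
this to $y=1$ and $y=1+\varepsilon$, we find a point $(x_k,z_k)$ with
\begin{equation}
\label{eq:deficit}
\Delta_1(x_k,z_k)+\Delta_{1+\varepsilon}(x_k,z_k)\le1/k .
\end{equation}

Let $\tau_k$ be the translation of $\MM_m$ by $(x_k,0,z_k)$, and put
$F_k(q)=F(\tau_k0)^{-1}F(\tau_kq)$. These maps satisfy \eqref{eq:bilip} and
send $0$ to $e$. By the Arzel\`a--Ascoli theorem, a subsequence converges
pointwise to a map $G$ satisfying \eqref{eq:bilip}. For
$y\in\{1,1+\varepsilon\}$ and $0\le t\le k$, the monotonicity of $f$ and
\eqref{eq:deficit} give
\[
0\le t-\big\langle\pi F_k(q_y(t))-\pi F_k(q_y(0)),\,v\big\rangle\le1/k .
\]
Thus, for $t\ge0$ the velocity of $\pi G(q_y(t))$ has inner product $1$ with
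$v$ almost everywhere. It also has norm at most $1$, so it equals $v$. We
conclude that
\[
G(q_y(t))=G(q_y(0))\exp(tv)\qquad
\text{for $t\ge0$ and $y\in\{1,1+\varepsilon\}$}.
\]

Now let $\rho(t)=d_\G(G(q_1(t)),G(q_{1+\varepsilon}(t)))$. By
Lemma~\ref{lem:distances}\eqref{d1}, we have $\rho(0)\le\varepsilon$ and
$\rho(t)=O(t^{1/(m+1)})$ as $t\to+\infty$. Since $m\ge2$,
Lemma~\ref{lem:parallel} applies with $\kappa=1/3$, and yields
$\rho(1)\le C\varepsilon^{2/3}$. On the other hand, \eqref{eq:bilip} and
Lemma~\ref{lem:distances}\eqref{d2} give
$\rho(1)\ge c\,2^{-m}\varepsilon^{1/2}$. The constants do not depend on
$\varepsilon$, and so we reach a contradiction when $\varepsilon$ is small.
\end{proof}

\section{Three-dimensional manifolds}
\label{sect:three}

In this last section, $M$ has dimension three and $D$ has rank two. We
reduce Theorem~\ref{thm:intro obstruction} to
Proposition~\ref{prop:model} by passing to a tangent cone.

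\subsection{Tangent cones along a curve}
\label{subsec:cones}

The set $\Sigma$ is the union of the Borel sets
\[
\Sigma_m=\{p\in M\mid D_p=D^m_p\ne D^{m+1}_p\},\qquad m\ge2 .
\]
Let $p\in\Sigma_m$, and let $X_1,X_2$ be an orthonormal frame of $D$ near
$p$. We recall the nilpotent approximation at $p$, from
\cite[\S\S5, 7]{Bellaiche} and \cite[Ch.~10]{ABB}.

There are privileged coordinates $(x,y,z)$ centered at $p$, of weights
$(1,1,m+1)$, with $X_1(p)=\partial_x$ and $X_2(p)=\partial_y$. Put
$\delta_r(x,y,z)=(rx,ry,r^{m+1}z)$. As $r\to0$, the fields
$X_i^r=r(\delta_{1/r})_*X_i$ converge in $C^\infty_{\mathrm{loc}}(\R^3)$ to
bracket-generating fields
\[
\widehat X_1=\partial_x+a(x,y)\,\partial_z,\qquad
\widehat X_2=\partial_y+b(x,y)\,\partial_z,
\]
where $a$ and $b$ are homogeneous polynomials of degree $m$. Moreover, the
rescaled distances $d_r(q,q')=r^{-1}d(\delta_rq,\delta_rq')$ converge
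locally uniformly to the distance $\widehat d$ defined by the orthonormal
frame $\widehat X_1,\widehat X_2$.

\begin{lemma}
\label{lem:cone}
Let $\gamma$ be a horizontal curve with $\gamma(0)=p\in\Sigma_m$ and
$\gamma'(0)=X_1(p)$. Suppose $0$ is a density point of
$\gamma^{-1}(\Sigma_m)$. Then the privileged coordinates can be chosen so
that $\widehat X_1=\partial_x+y^m\partial_z$ and $\widehat X_2=\partial_y$.
\end{lemma}

\begin{proof}
Let $\theta$ be a $1$-form near $p$ with kernel $D$. Let $W$ be any bracket
of $X_1$ and $X_2$ of length $m$. The function $\theta(W)$ vanishes on
$\Sigma_m$. By the density hypothesis, its derivative along $\gamma$
vanishes at time $0$; that is, $X_1\theta(W)(p)=0$. We also have
$W(p)\in D_p$, and $d\theta$ vanishes on $D_p$ because $p\in\Sigma$.
Therefore,
\[
\theta([X_1,W])(p)
=\big(X_1\theta(W)-W\theta(X_1)-d\theta(X_1,W)\big)(p)=0 .
\]
In other words, the $\partial_z$-component of $[X_1,W]$ vanishes at $p$.
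This bracket has length $m+1$, so its $\partial_z$-component at $p$ is
unchanged when the $X_i$ are replaced by the $X_i^r$. In the limit, the
same vanishing holds for the corresponding bracket of the $\widehat X_i$.

Now $[\widehat X_1,\widehat X_2]=h\,\partial_z$, where $h=b_x-a_y$ is a
nonzero homogeneous polynomial of degree $m-1$. Bracketing further with
$\widehat X_1$ or $\widehat X_2$ differentiates $h$ in $x$ or $y$. By the
previous paragraph, all derivatives of $h_x$ of order $m-2$ vanish at the
origin. Hence $h_x=0$, and $h=-\lambda my^{m-1}$ for some $\lambda\ne0$.

It follows that the form $a\,dx+b\,dy-\lambda y^m\,dx$ is closed. It thus
equals $dQ$, for a homogeneous polynomial $Q(x,y)$ of degree $m+1$.
Replacing $z$ by $(z-Q)/\lambda$ is a change of coordinates which commutes
with the dilations, and which puts the fields in the stated form.
\end{proof}

\subsection{The obstruction}
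\label{subsec:obstruction}

The next theorem only requires the length of one curve to be preserved.

\begin{theorem}
\label{thm:obstruction}
Let $\gamma$ be a unit-speed horizontal curve in $M$, defined on a compact
interval, such that $\gamma^{-1}(\Sigma)$ has positive measure. Let $F$ be
a $1$-Lipschitz, locally bi-Lipschitz map from $M$ to a Carnot group $\G$.
Then $F\circ\gamma$ is strictly shorter than $\gamma$.
\end{theorem}

\begin{proof}
Suppose the two lengths are equal. Then $|(\pi F\gamma)'|=1$ almost
everywhere. Choose $m\ge2$ so that $\gamma^{-1}(\Sigma_m)$ has positive
measure. After shifting the parameter, we may assume that:
\begin{enumerate}
\item $0$ belongs to $\gamma^{-1}(\Sigma_m)$ and is a density point of it;
\item $0$ is a Lebesgue point of $\gamma'$, and $\gamma'(0)$ is a unit
vector in $D$;
\item $v=(\pi F\gamma)'(0)$ exists and is a unit vector.
\end{enumerate}
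Put $p=\gamma(0)$, and choose an orthonormal frame with $X_1(p)=\gamma'(0)$.
In the coordinates provided by Lemma~\ref{lem:cone}, the space
$(\R^3,\widehat d)$ is $\MM_m$.

Let $c>0$ be a lower bi-Lipschitz constant for $F$ near $p$, and define
\[
F_r(q)=\delta_{1/r}\big(F(p)^{-1}F(\delta_rq)\big).
\]
Then $F_r(0)=e$. On any given compact subset of $\R^3$, for $r$ small,
\[
c\,d_r(q,q')\le d_\G(F_r(q),F_r(q'))\le d_r(q,q').
\]
Since $d_r\to\widehat d$ locally uniformly, the Arzel\`a--Ascoli argument
gives a sequence $r\to0$ along which $F_r$ converges locally uniformly to a
map $\widehat F\colon\MM_m\to\G$. This map satisfies \eqref{eq:bilip}.

Write $\gamma'=u_1X_1+u_2X_2$. The curve
$\gamma_r(t)=\delta_{1/r}\gamma(rt)$ passes through the origin at time $0$
and solves
\[
\gamma_r'(t)=u_1(rt)X_1^r(\gamma_r(t))+u_2(rt)X_2^r(\gamma_r(t)).
\]
By the Lebesgue point condition, the controls converge to $(1,0)$ in
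$L^1_{\mathrm{loc}}$. Hence, $\gamma_r$ converges locally uniformly to the
integral curve $t\mapsto(t,0,0)$ of $\widehat X_1$. At the same time,
\[
\pi F_r(\gamma_r(t))=r^{-1}\big(\pi F\gamma(rt)-\pi F\gamma(0)\big)
\longrightarrow tv .
\]
Thus, $\pi\widehat F(t,0,0)=tv$ for all $t$. This contradicts
Proposition~\ref{prop:model}.
\end{proof}

\begin{corollary}
\label{cor:targets}
If $M$ contains a curve as in Theorem~\ref{thm:obstruction}, then $M$ admits
no Nash embedding in any equiregular sub-Riemannian manifold.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:embedding}, such an embedding could be composed with a
Nash embedding of the target in a Carnot group. The composite preserves
lengths, so it is $1$-Lipschitz, and it is locally bi-Lipschitz. This
contradicts Theorem~\ref{thm:obstruction}.
\end{proof}

Since Carnot groups are equiregular, this completes the proof of
Theorem~\ref{thm:intro obstruction}.

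\subsection{Generic plane fields and examples}
\label{subsec:examples}

We end with the proof of Corollary~\ref{cor:intro generic} and two examples.

\begin{proof}[Proof of Corollary~\ref{cor:intro generic}]
If $D$ is a contact structure, then $M$ is equiregular, and
Theorem~\ref{thm:embedding} applies. Otherwise, $\Sigma$ is a nonempty
surface. Either $D$ is tangent to $\Sigma$ everywhere, or $D\cap T\Sigma$ is
a smooth line field on a nonempty open subset of $\Sigma$. In both cases,
$\Sigma$ contains a nonconstant horizontal curve, and
Theorem~\ref{thm:intro obstruction} applies.
\end{proof}

\begin{example}
\label{ex:torus}
On the torus $(\R/2\pi\mathbb{Z})^3$, let $D$ be the kernel of
$\theta=dz-\cos y\,dx$. This plane field is generated by brackets of length
at most $3$, and $\theta\wedge d\theta$ vanishes transversally along the
surface $\{\sin y=0\}$. Both properties persist under small smooth
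perturbations. Hence, the plane fields on a closed manifold which admit no
Nash embedding in a Carnot group, for any choice of metric, can have
nonempty interior. By \cite{LeDonne}, all these structures do have
length-preserving topological embeddings in a Euclidean space.
\end{example}

\begin{example}
\label{ex:products}
Let $M$ be as in Example~\ref{ex:torus}, and let $M'$ be any sub-Riemannian
manifold. Each slice $M\times\{q\}$ is embedded in $M\times M'$ with its
distances preserved. Therefore, $M\times M'$ admits no Nash embedding in a
Carnot group. This gives closed examples in every dimension $n\ge3$.
\end{example}

\begin{remark}
\label{rem:open}
Suppose $\Sigma$ is nonempty, but meets every horizontal curve in a set of
length zero. Then $M$ is not equiregular, so it has no smooth Nash embedding
in a Carnot group, while Theorem~\ref{thm:intro obstruction} does not
apply. We leave open whether such a manifold always has a non-smooth Nash
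embedding.
\end{remark}

\end{document}
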